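# MAGNETIC DIPOLE ABSORPTION IN SMALL PARTICLES OF ARBITRARY SHAPE AND MEAN FREE PATH

Claude

*Autonomous unpublished manuscript*

**Abstract**

We analyse the self-consistent magnetic dipole absorption of a small conducting particle with smooth, specularly reflecting walls, in two or three dimensions, well below the plasma frequency. One positive measure, fixed by the shape of the particle, determines the absorption at every frequency and mean free path. We derive a three-term expansion of the response, with an error bound which is uniform in both parameters.

For ballistic electrons, the absorption coefficient falls off as $\beta/\omega^2$ when averaged over any frequency window much wider than the transit frequency. The constant $\beta$ is an explicit surface integral, and it vanishes only for bodies of revolution about the field direction. For diffusive electrons we obtain the first two corrections to the classical formula, and show that no structure appears at the Thouless frequency at any order in the mean free path.

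## 1. Introduction

An oscillating magnetic field drives eddy currents in a small metal particle, and these often dominate its far-infrared absorption. The classical theory [1] assumes a local conductivity. This assumption fails when the mean free path $\ell$ is comparable to the size $a$ of the particle. The electric field is then itself unknown, because it must adjust so that the non-local current does not accumulate charge.

Wilkinson, Mehlig and Walker [2] formulated this problem for arbitrary shapes. In the diffusion approximation they showed that the classical absorption coefficient $\alpha(\omega)$ remains correct through the Thouless frequency. They did not solve the ballistic problem. For $\omega\gg\omega_{\rm c}=v_{\rm F}/a$ they noted that a fixed tangential field gives $\alpha\sim\omega^{-2}$, whereas a generic field gives $\alpha\sim\omega^0$. Lacking an estimate of the true field, they concluded only that $\alpha$ decreases, probably no faster than $\omega^{-2}$.

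The self-consistency condition was later placed within the random phase approximation [3], and the ballistic surface potential was calculated for the electric dipole problem [3,4]. Kinetic calculations of the magnetic absorption exist for cylinders, spheres and ellipsoids with rough or partly rough walls [5–7]. In these the field is either fixed by symmetry or taken to be the classical one. We know of no self-consistent ballistic result for a general shape.

Here we give such a result, and include bulk scattering of any strength. We show that $\alpha$ is proportional to $\omega^2\,{\rm Re}\,F(s)$, where $s=1/\ell-{\rm i}\omega/v_{\rm F}$ and $F$ is a function determined by the geometry. Our main result is that, in $d=2$ or $3$ dimensions,

$$F(s)={M_0\over s}-{M_2\over s^3}+{C\over s^4}+O\Bigl({a^{d-2}\over |s|^4\,{\rm Re}\,s}\Bigr)\qquad\hbox{for all }{\rm Re}\,s>0 .\tag{1.1}$$

The three coefficients are explicit. The first term is the classical result, and the third gives the ballistic law. The error estimate remains useful when $|s|/{\rm Re}\,s$ is arbitrarily large, which lets us resolve windows much narrower than $\omega$ itself.

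Several ingredients have precedents. The link between discontinuities at collisions and spectral tails is used in [2]. A plane specular wall is known to absorb as $\omega^{-2}$ in the anomalous skin effect [8,9]. The ratio $M_2/M_0$ is the sum-rule estimate of the squared scissors-mode frequency [10], and the shift of frequency in a number-conserving collision model is familiar from the bulk theory [11]. What we add is the treatment of a general curved wall together with the self-consistent field, with controlled errors.

Section 2 defines the model, and section 3 establishes the spectral representation. Section 4 proves (1.1). Sections 5 and 6 apply it to diffusive and ballistic motion respectively.

## 2. Formulation of the problem

### *2.1 The kinetic equation*

The particle is a bounded connected region $\Omega$ with a $C^\infty$ boundary and inward normal ${\bf n}$. It need not be convex or simply connected. The magnetic field is $B_0{\bf b}\,{\rm e}^{-{\rm i}\omega t}$, where ${\bf b}$ is a unit vector, normal to the plane if $d=2$.

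Our physical assumptions are those of [2]. The electrons are semiclassical and degenerate, and they reflect specularly. The magnetic field of the eddy currents is negligible. The frequency is far below the plasma frequency, so that we drop the displacement current and self-consistency means $\nabla\cdot{\bf j}=0$, with ${\bf n}\cdot{\bf j}=0$ at the wall. Finite screening lengths, rough walls and corners are outside the scope of this paper.

The classical eddy-current pattern is

$${\bf A}={\textstyle{1\over2}}{\bf b}\wedge{\bf r}-\nabla\chi_0,\qquad \nabla^2\chi_0=0,\qquad {\bf n}\cdot{\bf A}=0\ \hbox{ on }\partial\Omega .\tag{2.1}$$

It is smooth up to the boundary. The true electric field is ${\bf E}={\rm i}\omega B_0{\bf A}-\nabla\Phi$, with $\Phi$ unknown.

Let ${\bf u}$ be the direction of motion, and let $\delta({\bf r},{\bf u})$ be the displacement in energy of the local Fermi surface. We write $\langle\cdots\rangle$ for the average over ${\bf u}$. With isotropic elastic scattering at rate $1/\tau=v_{\rm F}/\ell$,

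$$(-{\rm i}\omega+v_{\rm F}{\bf u}\cdot\nabla)\,\delta+{\delta-\langle\delta\rangle\over\tau}=ev_{\rm F}\,{\bf u}\cdot{\bf E},\qquad {\bf j}=en_{\rm F}v_{\rm F}\langle{\bf u}\,\delta\rangle .\tag{2.2}$$

Here $n_{\rm F}=Nd/m_{\rm e}v_{\rm F}^2$ is the density of states per unit volume, and $N$ is the electron density. Averaging (2.2) over ${\bf u}$ shows that $\nabla\cdot{\bf j}=0$ is equivalent to $\langle\delta\rangle=0$. The ballistic problem of [2] is the limit $\ell\to\infty$.

### *2.2 Operator form*

We work with square-integrable functions of $({\bf r},{\bf u})$, and use the notation

$$(f,g)=\int_\Omega d{\bf r}\,\langle fg\rangle,\qquad \|f\|^2=(f^*,f),\qquad Pg=\langle g\rangle,\qquad Q=1-P .$$

The billiard flow is defined almost everywhere and preserves phase-space volume [12]. Its generator $L={\bf u}\cdot\nabla$ is therefore skew-adjoint.

The domain of $L$ contains the bounded functions which are continuous along trajectories, including at collisions, and have a bounded derivative along them. By closure it contains every $\chi({\bf r})$ in the Sobolev space $H^1$. It also contains ${\bf u}\cdot\nabla\chi$ when $\chi\in H^2$ and $\partial_n\chi=0$. We call a function even or odd according to its behaviour under ${\bf u}\to-{\bf u}$.

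Set $g=(\delta+e\Phi)/({\rm i}e\omega B_0)$. Then $Qg$ represents the distribution and $Pg$ the potential. The kinetic equation and the neutrality condition combine into

$${\cal M}g=f,\qquad {\cal M}=sQ+L,\qquad f={\bf u}\cdot{\bf A},\qquad s=\gamma-{\rm i}\kappa,\tag{2.3}$$

where $\gamma=1/\ell$ and $\kappa=\omega/v_{\rm F}$. As in [2], $\alpha$ is the absorbed power divided by $c^2B_0^2$. The potential does no work on a divergence-free tangential current, so

$$\alpha(\omega)=\alpha_0\,\omega^2\,{\rm Re}\,F(s),\qquad F(s)=(f,g),\qquad \alpha_0={n_{\rm F}e^2v_{\rm F}\over2c^2}.\tag{2.4}$$

In derivations we set $a=1$. The symbols $O(\cdot)$ and $\lesssim$ imply constants which depend only on the shape, and never on $s$. We use without further comment the fact that the Neumann problem $\nabla^2\chi=q$, with $\int q=0$, has a solution of mean zero satisfying $\|\chi\|_{H^2}\lesssim\|q\|$.

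## 3. The self-consistent solution

### *3.1 Existence and a basic estimate*

Let $\gamma>0$ and $Pk=0$. We show that ${\cal M}g=k$ has a solution, unique up to an additive constant, and that

$$\|Qg\|\le\|k\|/\gamma .\tag{3.1}$$

For $\epsilon>0$ the operator ${\cal M}+\epsilon P$ is invertible, since it is a skew-adjoint operator plus a bounded operator with strictly positive real part. Let $g_\epsilon$ be the corresponding solution. Pairing the equation with $g_\epsilon^*$ gives

$$\gamma\|Qg_\epsilon\|^2+\epsilon\|Pg_\epsilon\|^2={\rm Re}\,(Qg_\epsilon^*,k),$$

so that $g_\epsilon$ satisfies (3.1). Pairing it with $1$ gives $\int Pg_\epsilon=0$.

Now solve the Neumann problem $\nabla^2\chi=Pg_\epsilon^*$, and pair the equation with ${\bf u}\cdot\nabla\chi$. With summation over repeated indices,

$${1\over d}\|Pg_\epsilon\|^2=({\bf u}\cdot\nabla\chi,\;sQg_\epsilon-k)-(u_iu_j\partial_i\partial_j\chi,\;Qg_\epsilon).\tag{3.2}$$

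Hence $Pg_\epsilon$ is bounded independently of $\epsilon$, and the equation then bounds $Lg_\epsilon$. Since $L$ is closed, a weak limit as $\epsilon\to0$ is a solution. If $k=0$, the same two identities with $\epsilon=0$ show that $Qg=0$ and that $Pg$ is constant. This proves uniqueness.

### *3.2 Spectral representation*

The bounded operators ${\cal R}(s):k\mapsto Qg$ satisfy ${\cal R}(s)-{\cal R}(s')=(s'-s){\cal R}(s){\cal R}(s')$. Therefore $F$ is analytic for ${\rm Re}\,s>0$. We also have

$${\rm Re}\,F=\gamma\|Qg\|^2\ge0,\qquad |F|\le\|f\|^2/\gamma .$$

By the Herglotz–Nevanlinna theorem [13], an analytic function with these two properties has the form

$$F(s)=\int_{-\infty}^\infty{d\mu(\nu)\over s-{\rm i}\nu},\tag{3.3}$$

where $\mu$ is a finite positive measure. It is even, because $F$ is real for real $s$. Thus

$$\alpha(\omega)=\alpha_0\,\omega^2\int{\gamma\;d\mu(\nu)\over\gamma^2+(\kappa-\nu)^2}.\tag{3.4}$$

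The measure $\mu$ depends only on $\Omega$ and ${\bf b}$. At every mean free path, $\alpha/\omega^2$ is therefore exactly the Lorentzian broadening of its ballistic limit.

### *3.3 A stationary principle*

Let $S_{ij}={1\over2}(\partial_iA_j+\partial_jA_i)$ be the strain of the classical pattern. It is traceless. Because ${\bf A}$ is tangential, $f$ lies in the domain of $L$, and

$$f_1\equiv Lf=u_iu_jS_{ij},\qquad Pf_1=0 .$$

We define

$$M_0=\|f\|^2={1\over d}\int d{\bf r}\,{\bf A}^2,\qquad M_2=\|f_1\|^2={2\over d(d+2)}\int d{\bf r}\,S_{ij}S_{ij}.\tag{3.5}$$

Let $G$ solve ${\cal M}G=sf_1$. Then $g=f/s-G/s^2$ solves (2.3). Pairing the equation for $G$ with $f$, and using $(f,f_1)=0$, gives $s(f,G)=(f_1,G)$. Hence

$$s^4F=s^3M_0-s\,(f_1,G).\tag{3.6}$$

Next introduce the symmetric bilinear form

$$\{U,V\}=\int d{\bf r}\,\langle U({\bf r},-{\bf u})\,V({\bf r},{\bf u})\rangle .$$

Time reversal changes the sign of $L$, so ${\cal M}$ is symmetric with respect to this form. Consider the functional

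$$I[U]=2s\{f_1,U\}-\{U,{\cal M}U\}.$$

It satisfies $I[G]=s(f_1,G)$. For any trial function $U$, with residual $k={\cal M}U-sf_1$, we have $I[G]-I[U]=\{U-G,k\}$. If $Pk=0$, only $Q(U-G)$ contributes to this, and (3.1) applies. Combining with (3.6),

$$\bigl|\,s^4F-s^3M_0+I[U]\,\bigr|\le\|k\|^2/\gamma\qquad\hbox{whenever }Pk=0 .\tag{3.7}$$

It is therefore enough to find a trial function whose residual has zero angular average and is bounded uniformly in $s$.

## 4. Uniform expansion of the response

### *4.1 The wave emitted by the wall*

At a boundary point ${\bf y}$, let $\boldsymbol\sigma({\bf y})$ be the tangential part of the vector $S{\bf n}$. We call this the wall shear. When an electron is reflected into a direction ${\bf u}$, with $u_n={\bf u}\cdot{\bf n}>0$, the function $f_1$ jumps by

$$J({\bf y},{\bf u})=4u_n\,{\bf u}\cdot\boldsymbol\sigma .\tag{4.1}$$

We cancel this jump with a wave which leaves the wall. Fix a small length $r_0$, such that every ball of diameter $2r_0$ touching the wall from inside lies in $\Omega$. The free flight from $({\bf y},{\bf u})$ then has length at least $2r_0u_n$. Let $\eta$ be a smooth function equal to $1$ on $[0,{1\over2}]$ and to $0$ on $[1,\infty)$. Along each free flight define

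$$w({\bf y}+t{\bf u},{\bf u})=-J\,\eta\Bigl({t\over r_0u_n}\Bigr){\rm e}^{-st},\qquad w_1({\bf y}+t{\bf u},{\bf u})=-{J\over r_0u_n}\,\eta'\Bigl({t\over r_0u_n}\Bigr){\rm e}^{-st}.\tag{4.2}$$

Both functions vanish before the next collision. The factor $u_n$ in (4.1) makes both of them $O({\rm e}^{-\gamma t})$, even at grazing incidence. In these coordinates $d{\bf r}=u_n\,d{\bf y}\,dt$, where $d{\bf y}$ is the surface element. Hence

$$|w|+|w_1|\lesssim1,\qquad \int d{\bf r}\,\langle|w|+|w_1|\rangle\lesssim1/\gamma .\tag{4.3}$$

The function $U_0=f_1+w$ is continuous along trajectories, and so lies in the domain of $L$. Its residual is

$$k_0={\cal M}U_0-sf_1=f_2+w_1-s\rho,\qquad \rho=Pw,\tag{4.4}$$

where $f_2=u_iu_ju_l\,\partial_lS_{ij}$ is bounded and odd.

The term $s\rho$ comes from self-consistency, and it appears to grow with frequency. We now show that it does not.

### *4.2 The charge carried by the wave*

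Let $x$ be the distance of ${\bf r}$ from the wall. Both $\rho$ and $Pw_1$ vanish for $x>r_0$. We shall prove that, for $r_0$ sufficiently small,

$$|s\rho|+|Pw_1|\lesssim{\rm e}^{-\gamma x}\min\bigl(1,\;(|s|x)^{-1/2}\bigr).\tag{4.5}$$

We first convert the average over directions into an integral over the point of emission ${\bf y}$. Put

$$R=|{\bf r}-{\bf y}|,\qquad X={\bf n}({\bf y})\cdot({\bf r}-{\bf y})=Ru_n .$$

A point ${\bf y}$ contributes only if $R^2\le r_0X$. The segment from ${\bf y}$ to ${\bf r}$ then lies in $\Omega$, so these points correspond one-to-one to directions. The element of solid angle is $XR^{-d}d{\bf y}$, and so

$$\rho({\bf r})={\rm const}\oint d{\bf y}\;\boldsymbol\sigma({\bf y})\cdot({\bf r}-{\bf y})\;{X^2\over R^{d+2}}\;\eta(\xi)\,{\rm e}^{-sR},\qquad \xi={R^2\over r_0X}.\tag{4.6}$$

The same formula gives $Pw_1$ if $\eta(\xi)$ is replaced by $\xi\eta'(\xi)/R$.

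Let ${\bf y}_0$ be the boundary point nearest to ${\bf r}$. For small $x$, the function $R^2$ has a non-degenerate minimum at ${\bf y}_0$. The Morse lemma with parameters supplies boundary coordinates $\boldsymbol\zeta$ in which $R^2=x^2+|\boldsymbol\zeta|^2$. They depend smoothly on $x$, down to $x=0$, and compactness makes all bounds uniform in ${\bf y}_0$. For small $r_0$ they cover the whole support of (4.6).

Write $\boldsymbol\zeta=\lambda\boldsymbol\theta$ with $|\boldsymbol\theta|=1$. For $d=2$, integration over $\boldsymbol\theta$ means summation over $\pm1$. At ${\bf y}_0$ the factor $\boldsymbol\sigma\cdot({\bf r}-{\bf y})$ vanishes, and $X-x$ vanishes together with its gradient. Therefore

$$\boldsymbol\sigma\cdot({\bf r}-{\bf y})\,d{\bf y}=\lambda\,Y_1\,d\boldsymbol\zeta,\qquad X=x+\lambda^2Y_2,$$

where $Y_1$ and $Y_2$ are smooth functions of $(\lambda,\boldsymbol\theta,x)$. At $\lambda=0$, $Y_1$ is odd in $\boldsymbol\theta$ and $Y_2$ is even.

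With $p=\lambda^2/x$ we have

$$X=x(1+pY_2),\qquad \xi={x+p\over r_0(1+pY_2)}.$$

For small $r_0$, the condition $R^2\le r_0X$ implies $p\le2r_0$ and $1+pY_2\ge{1\over2}$. Regard $\lambda$, $p$ and $x$ temporarily as independent variables. The integral of $Y_1(1+pY_2)^2\eta(\xi)$ over $\boldsymbol\theta$ is then a smooth function of them, and it vanishes at $\lambda=0$ by parity. It is thus $\lambda$ times a smooth function, and

$$\rho=x^2\int_0^\infty d\lambda\;{\lambda^d\over R^{d+2}}\;\Theta(\lambda,\lambda^2/x,x)\,{\rm e}^{-sR}.\tag{4.7}$$

Here $\Theta(\lambda,p,x)$ has bounded derivatives and vanishes for $p\ge2r_0$.

The quantity $x^{1/2}Pw_1$ also has the form (4.7). To see this, note that $1/R=x^{-1/2}(x+p)^{-1/2}$, and that $x+p\ge r_0/4$ wherever $\eta'(\xi)\ne0$.

Now change variable to $z=R-x$, so that $\lambda^2=z(z+2x)$. Equation (4.7) becomes

$$\rho={\rm e}^{-sx}\int_0^\infty dz\;h(z)\,{\rm e}^{-sz},\qquad h=x^2\lambda^{d-1}R^{-d-1}\,\Theta .$$

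The operator $z\partial_z$, applied once or twice, changes each of $\lambda$, $p$ and $R$ by a bounded factor. Since $\lambda\le R$ and $\lambda^2\le2zR$, it follows that

$$|h^{(j)}(z)|\lesssim x^2\,z^{1/2-j}\,(x+z)^{-5/2},\qquad j=0,1,2 .\tag{4.8}$$

In particular $h(0)=0$, $\int|h|\lesssim x$ and $\int|h'|\lesssim1$. Integration by parts gives

$$s\int h\,{\rm e}^{-sz}dz=\int h'\,{\rm e}^{-sz}dz=O(1).$$

To improve this bound, split the last integral at $z=1/|s|$ and integrate the outer part by parts once more. By (4.8), its modulus is at most

$$\int_0^{1/|s|}|h'|\,dz+{1\over|s|}\Bigl(|h'(1/|s|)|+\int_{1/|s|}^\infty|h''|\,dz\Bigr)\lesssim(|s|x)^{-1/2}.$$

This proves (4.5) for $s\rho$. For the other term, the bounds on $\int|h|$ and $\int|h'|$ give

$$|Pw_1|\lesssim{\rm e}^{-\gamma x}\,x^{-1/2}\min(x,1/|s|)\le{\rm e}^{-\gamma x}\min(x^{1/2},|s|^{-1/2}).$$

Since $x\le r_0$, this completes the proof of (4.5).

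### *4.3 Restoring neutrality*

By (4.3)–(4.5), $\|k_0\|\lesssim1$. The angular average of the residual is $q=Pk_0=Pw_1-s\rho$. It obeys the bound (4.5), and $\int q=(1,k_0)=0$.

To remove it, solve the Neumann problem $\nabla^2\chi=-qd$ and set

$$Z={\bf u}\cdot\nabla\chi-s\chi .$$

The two terms of $Z$ represent a longitudinal current and the potential which drives it. The contributions proportional to $s$ cancel in ${\cal M}Z$, leaving

$${\cal M}Z=u_iu_j\partial_i\partial_j\chi,\qquad P{\cal M}Z=-q .\tag{4.9}$$

The trial function $U=U_0+Z$ therefore has a residual $k$ with $Pk=0$ and $\|k\|\lesssim1+\|q\|\lesssim1$. The error in (3.7) is $O(1/\gamma)$.

We also need the size of $\nabla\chi$. By the trace and Poincaré inequalities, the integral of $|\chi|$ over any surface at constant distance $x\le r_0$ from the wall is $O(\|\nabla\chi\|)$. Using (4.5),

$$\|\nabla\chi\|^2\lesssim\int d{\bf r}\,|q\chi|\lesssim\|\nabla\chi\|\int_0^\infty{{\rm e}^{-\gamma x}\,dx\over(|s|x)^{1/2}} .$$

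Hence

$$\|\nabla\chi\|\lesssim(|s|\gamma)^{-1/2}\le1/\gamma .\tag{4.10}$$

### *4.4 Evaluation of the functional*

Expanding $I$ and using (4.9), we find

$$I[U]=I[U_0]-2\{Z,k_0\}-\{Z,{\cal M}Z\}=I[U_0]+2({\bf u}\cdot\nabla\chi,k_0)+{s\over d}\int d{\bf r}\,\nabla\chi\cdot\nabla\chi .$$

Both corrections are $O(1/\gamma)$, by (4.10).

Next, $I[U_0]=s\{f_1,U_0\}-\{U_0,k_0\}$. Since $(f_1,f_2)=0$ by parity and $Pf_1=0$, this is

$$I[U_0]=sM_2+s(f_1,w)-(f_1,w_1)-\{w,f_2+w_1\}+s\int d{\bf r}\,\rho^2 .$$

The third and fourth terms are $O(1/\gamma)$ by (4.3). The last is $O(1/|s|)$ by (4.5), and so is also $O(1/\gamma)$.

For the second term, let $\langle\cdots\rangle_+$ denote the contribution of the directions $u_n>0$ to the angular average. Integrating by parts along each flight,

$$s(f_1,w)=-\oint d{\bf y}\,\Bigl\langle u_nJ\Bigl[f_1({\bf y},{\bf u})+\int_0^\infty dt\;{\rm e}^{-st}\,\partial_t(\eta f_1)\Bigr]\Bigr\rangle_+ .$$

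The product $J\,\partial_t(\eta f_1)$ is bounded, so the integral over $t$ contributes $O(1/\gamma)$. Under reversal of the tangential part of ${\bf u}$, the jump $J$ is odd, and the odd part of $f_1({\bf y},{\bf u})$ is $J/2$. Thus $s(f_1,w)=-C+O(1/\gamma)$, where

$$C={1\over2}\oint d{\bf y}\,\langle u_nJ^2\rangle_+={8\,\langle u_n^3(1-u_n^2)\rangle_+\over d-1}\oint d{\bf y}\,|\boldsymbol\sigma|^2 .$$

The angular average equals $2/(15\pi)$ for $d=2$ and $1/24$ for $d=3$. Therefore

$$C={16\over15\pi}\oint d{\bf y}\,|\boldsymbol\sigma|^2\quad(d=2),\qquad C={1\over6}\oint d{\bf y}\,|\boldsymbol\sigma|^2\quad(d=3).\tag{4.11}$$

We have shown that $I[U]=sM_2-C+O(1/\gamma)$. Substituting into (3.7),

$$H(s)\equiv s^4F(s)-s^3M_0+sM_2=C+O(1/{\rm Re}\,s)\qquad\hbox{for all }{\rm Re}\,s>0 .\tag{4.12}$$

This is the expansion (1.1), with coefficients (3.5) and (4.11).

Letting $s\to\infty$ along the real axis in (3.3), monotone convergence identifies the moments of $\mu$:

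$$\int d\mu=M_0,\qquad \int\nu^2\,d\mu=M_2 .\tag{4.13}$$

## 5. Absorption coefficient for diffusive electrons

Let $D=v_{\rm F}\ell/d$ be the diffusion constant and $\Sigma_0=n_{\rm F}e^2D$ the bulk conductivity. The classical coefficient, which is the result of [2] for this regime, is

$$\alpha_{\rm cl}=\alpha_0\,\omega^2\ell M_0={\Sigma_0\,\omega^2\over2c^2}\int d{\bf r}\,{\bf A}^2 .$$

Equation (1.1) gives, uniformly in frequency,

$${\alpha\over\alpha_{\rm cl}}={\rm Re}\Bigl[{1\over1-{\rm i}\omega\tau}-{M_2\over M_0}{\ell^2\over(1-{\rm i}\omega\tau)^3}+{C\over M_0}{\ell^3\over(1-{\rm i}\omega\tau)^4}\Bigr]+O\Bigl({(\ell/a)^4\over(1+\omega^2\tau^2)^2}\Bigr).\tag{5.1}$$

There is no correction linear in $\ell$. The quadratic correction is a viscous effect in the bulk, and the wall first contributes at third order.

The absence of structure at the Thouless frequency $D/a^2$ holds beyond this expansion. The function $F$ is analytic for ${\rm Re}\,s>0$. Hence, whatever the value of $\ell/a$, the ratio $\alpha/\alpha_{\rm cl}$ has a Taylor series in $\omega\tau$ which converges for $|\omega\tau|<1$.

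This can be made quantitative. The second derivative of the Lorentzian in (3.4) is bounded by $2/\gamma^3$. Since $\mu$ is even and has mass $M_0$,

$$\Bigl|{\alpha(\omega)\over\alpha_{\rm cl}(\omega)}-\lim_{\omega\to0}{\alpha\over\alpha_{\rm cl}}\Bigr|\le(\omega\tau)^2 .\tag{5.2}$$

The only scale on which the ratio can vary is thus the scattering rate. Between zero frequency and $D/a^2$ it changes by at most $(\ell/a)^4/d^2$.

Finally, Jensen's inequality applied to (3.4) and (4.13) bounds the limit itself, again for every $\ell$:

$${1\over1+\ell^2M_2/M_0}\le\lim_{\omega\to0}{\alpha\over\alpha_{\rm cl}}\le1 .\tag{5.3}$$

## 6. Ballistic electron motion

### *6.1 The high-frequency law*

As $\ell\to\infty$, equation (3.4) converges weakly to

$$\alpha(\omega)\,d\omega=\pi\alpha_0v_{\rm F}\,\omega^2\,d\mu(\kappa).\tag{6.1}$$

We make no assumption about the dynamics, and $\mu$ may be singular. The appropriate quantity is therefore the absorption integrated over a window.

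Put $d\mu_4=\nu^4d\mu$. Using (4.13) and the evenness of $\mu$,

$$H(s)=\int{s\;d\mu_4(\nu)\over s^2+\nu^2},\qquad {\rm Re}\,H(\gamma-{\rm i}\kappa)=\int{\gamma\;d\mu_4(\nu)\over\gamma^2+(\kappa-\nu)^2}.\tag{6.2}$$

In this subsection $\gamma$ is simply an auxiliary resolution. Taking $\gamma=1$ in (4.12) shows that every interval of unit length has $\mu_4$-measure $O(1)$.

Consider a window $W=[\kappa_0,\kappa_0+\Delta]$ with $\Delta\ge2$. We evaluate $\int_Wd\kappa\,{\rm Re}\,H(1-{\rm i}\kappa)$ in two ways.

First, by (6.2) it is the integral against $\mu_4$ of

$$\int_W{d\kappa\over1+(\kappa-\nu)^2}.$$

Let $t$ be the distance of $\nu$ from the nearer end of $W$. This kernel differs from $\pi$ times the indicator function of $W$ by $O(1/(1+t))$, and outside $W$ it is at most $\Delta/t^2$. Summing over unit intervals, the integral equals $\pi\mu_4(W)+O(\log\Delta)$.

Second, $H-C$ is analytic. We may replace the path of integration by the other three sides of the rectangle $1\le{\rm Re}\,s\le\Delta$, $\kappa\in W$. By (4.12), the two sides on which ${\rm Re}\,s$ varies contribute $O(\log\Delta)$, and the far side contributes $O(1)$. The integral therefore equals $C\Delta+O(\log\Delta)$.

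Comparing the two evaluations, $\pi\mu_4(W)=C\Delta+O(\log\Delta)$. Restoring units, for every $\omega_0\ge0$ and every $\Delta\omega\ge2\omega_{\rm c}$,

$${1\over\Delta\omega}\int_{\omega_0}^{\omega_0+\Delta\omega}d\omega\;\omega^2\alpha(\omega)=\beta+O\Bigl(\alpha_0v_{\rm F}^4a^{d-1}\,{\omega_{\rm c}\over\Delta\omega}\log{\Delta\omega\over\omega_{\rm c}}\Bigr).\tag{6.3}$$

The constant is $\beta=\alpha_0v_{\rm F}^4C$, that is

$$\beta={16\over15\pi}\,{Ne^2v_{\rm F}^3\over m_{\rm e}c^2}\oint d{\bf y}\,|\boldsymbol\sigma|^2\quad(d=2),\qquad \beta={1\over4}\,{Ne^2v_{\rm F}^3\over m_{\rm e}c^2}\oint d{\bf y}\,|\boldsymbol\sigma|^2\quad(d=3).\tag{6.4}$$

Equations (6.3) and (6.4) settle the question left open in [2]. When $\omega_{\rm c}\ll\Delta\omega\ll\omega$, the mean absorption coefficient is $\beta/\omega^2$, for integrable, chaotic and mixed billiards alike. The error does not depend on where the window lies. The estimate does not determine the fine structure on the scale $\omega_{\rm c}$.

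Equations (4.13) and (6.1) also give the total ballistic absorption:

$$\int_0^\infty d\omega\,\alpha(\omega)={\pi Ne^2v_{\rm F}^2\over2(d+2)\,m_{\rm e}c^2}\int d{\bf r}\,S_{ij}S_{ij}.\tag{6.5}$$

### *6.2 Dependence on the shape*

The wall shear can be computed from the boundary values of ${\bf A}$. Let ${\bf t}$ be a tangent vector, and define the curvature tensor by ${\sf K}{\bf t}=-\partial_{\bf t}{\bf n}$. The conditions $\nabla\wedge{\bf A}={\bf b}$ and ${\bf n}\cdot{\bf A}=0$ give, respectively,

$${\bf t}\cdot\partial_{\bf n}{\bf A}-{\bf n}\cdot\partial_{\bf t}{\bf A}={\bf t}\cdot({\bf b}\wedge{\bf n}),\qquad {\bf n}\cdot\partial_{\bf t}{\bf A}={\bf t}\cdot{\sf K}{\bf A}.$$

Hence

$$\boldsymbol\sigma={\textstyle{1\over2}}\,{\bf b}\wedge{\bf n}+{\sf K}{\bf A}.\tag{6.6}$$

We now determine when $\beta$ vanishes. By (2.1), $S_{ij}=-\partial_i\partial_j\chi_0$ with $\chi_0$ harmonic, so that $\partial_iS_{ij}=0$. The divergence theorem gives $\int S_{ij}S_{ij}=-\oint\boldsymbol\sigma\cdot{\bf A}$, and the Cauchy–Schwarz inequality then yields

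$$\oint d{\bf y}\,|\boldsymbol\sigma|^2\ \ge\ \Bigl(\int d{\bf r}\,S_{ij}S_{ij}\Bigr)^2\Big/\oint d{\bf y}\,{\bf A}^2 .\tag{6.7}$$

If $\beta=0$, it follows that $S=0$. Then ${\bf A}$ is a rigid motion with angular velocity ${\bf b}/2$. Because it is tangential, it maps the bounded region $\Omega$ to itself, and so it must be a pure rotation.

Conversely, suppose that $\Omega$ is invariant under rotations about an axis parallel to ${\bf b}$. The rigid rotation about this axis satisfies (2.1). Then $f_1=0$, and $F=M_0/s$ exactly.

There are thus just two possibilities. A body of revolution about the field direction has no ballistic absorption at any frequency. Every other smooth body has $\beta>0$, and its averaged absorption decays with exponent exactly $-2$.

### *6.3 A remark on the low-frequency limit*

For finite $\ell$, the ratio $\alpha/\omega^2$ tends to $\alpha_0F(1/\ell)$ as $\omega\to0$. This need not remain finite in the ballistic limit. Let $\bar f$ be the long-time average of $f$ along trajectories, which is its orthogonal projection onto the kernel of $L$. We claim that

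$$\lim_{\gamma\to0}\gamma F(\gamma)=\mu(\{0\})=\|\bar f\|^2 .\tag{6.8}$$

The first equality follows from (3.3). For the second, take $s=\gamma$ in (2.3). The function $\bar f$ is odd, so pairing (2.3) with it gives $\gamma(\bar f,g)=\|\bar f\|^2$.

The difference $f-\bar f$ lies in the closure of the range of $L$. We may therefore write it as $L\varphi+\varepsilon$, with $\varphi$ even and $\varepsilon$ an odd function of arbitrarily small norm. By (3.1),

$$|(L\varphi,g)|=|(\varphi,f-\gamma Qg)|\le2\|\varphi\|\,\|f\|,\qquad \gamma|(\varepsilon,g)|\le\|\varepsilon\|\,\|f\| .$$

Letting $\gamma\to0$ and then $\|\varepsilon\|\to0$ proves (6.8).

For an ergodic billiard, $\bar f=0$. Consider instead a plane billiard whose smooth boundary has positive curvature everywhere. By Lazutkin's theorem [14], a set of trajectories of positive measure circulates forever within any prescribed distance of the wall, at nearly grazing incidence.

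In this geometry ${\bf A}={\bf b}\wedge\nabla\psi$, with $\nabla^2\psi=1$ and $\psi=0$ on the wall. By Hopf's lemma, ${\bf A}$ is non-zero on the wall and has a fixed sense of circulation. Hence $f$ keeps one sign, and stays away from zero, along each such trajectory, so that $\bar f\ne0$.

For these particles the coefficient of $\omega^2$ grows in proportion to $\ell$. The low-frequency law $\alpha\propto\omega^2$ of [2] therefore holds with an $\ell$-independent coefficient only under some restriction on the dynamics.

### *6.4 Examples*

For a plane wall, (6.6) gives $|\boldsymbol\sigma|={1\over2}$ when ${\bf b}$ is tangential. Take $B_0$ to be twice the amplitude of a normally incident wave, as at a good reflector. Equation (6.4) then corresponds to an absorptivity $\omega_{\rm p}^2v_{\rm F}^3/(2c^3\omega^2)$, where $\omega_{\rm p}$ is the plasma frequency. This agrees with the specular result of the anomalous skin effect [8,9].

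Next consider an ellipse or ellipsoid of volume $V$. Let ${\bf b}$ lie along the third axis, and let $a_1$, $a_2$ be the semi-axes normal to it. Then

$${\bf A}={(-a_1^2x_2,\;a_2^2x_1,\;0)\over a_1^2+a_2^2},\qquad S_{12}=-{\epsilon\over2},\qquad \epsilon={a_1^2-a_2^2\over a_1^2+a_2^2},$$

and the other independent components of $S$ vanish. It follows that

$$|\boldsymbol\sigma|^2={\epsilon^2\over4}\,(n_1^2+n_2^2-4n_1^2n_2^2),\qquad \int d{\bf r}\,S_{ij}S_{ij}={\epsilon^2V\over2},\qquad {M_2\over M_0}=\epsilon^2\Bigl({1\over a_1^2}+{1\over a_2^2}\Bigr).\tag{6.9}$$

The last quantity, multiplied by $v_{\rm F}^2$, reproduces the squared scissors frequency of [10] for small deformations. For a slightly deformed disc or sphere of radius $a$, (6.4) gives, to leading order in the deformation,

$$\beta={4\over15}\,{Ne^2v_{\rm F}^3\,a\,\epsilon^2\over m_{\rm e}c^2}\quad(d=2),\qquad \beta={\pi\over10}\,{Ne^2v_{\rm F}^3\,a^2\epsilon^2\over m_{\rm e}c^2}\quad(d=3).\tag{6.10}$$
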